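\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Exact Mott lobes and density profiles of off-diagonally confined bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Off-diagonal confinement (ODC) holds atoms in an optical lattice by letting the hopping vanish at the edge. We determine its Mott phases rigorously, in every dimension and at all couplings. The charge gap of a slowly varying boson Hubbard model equals the smallest local gap of the uniform model, up to an error controlled by the gradient alone. The ODC lobes are therefore exactly those parts of the uniform lobes that can be joined to zero hopping at fixed chemical potential. Every other point of a uniform lobe can be confined by an edge layer of size-independent thickness. The Mott density is not exactly an integer, and we derive the law obeyed by its $L^{-2}$ correction in a cloud of size $L$.
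\end{abstract}

\maketitle

Bosonic atoms in optical lattices realize the boson Hubbard (BH) model~\cite{Jaksch,Greiner}, whose ground state phase diagram contains a Mott lobe at each integer density~\cite{Fisher}. A harmonic trap sweeps the local chemical potential through the regions between the lobes, so the cloud as a whole has no charge gap~\cite{Batrouni}. Rousseau, Batrouni, Sheehy, Moreno and Jarrell~\cite{ODC} proposed to avoid this with off-diagonal confinement (ODC), in which the hopping decreases to zero at the boundary. Their quantum Monte Carlo study of a 70-site chain found pure Mott phases, with a flat integer density and lobes resembling the uniform ones. Later work found nearly equal ODC and uniform gaps in the Gutzwiller approximation~\cite{Carrasquilla} and applied ODC to cooling~\cite{Cooling}.

The extension of these findings to other sizes, profiles and dimensions rests on the local density approximation (LDA). The LDA is natural for extensive quantities. A gap, however, is a difference of order one between extensive energies, and a single state bound to the edge can close it. The rigorous results known to us do not settle the matter. They establish Mott phases at sufficiently weak hopping~\cite{FFU,Yarotsky,DFP}, in a strong staggered potential~\cite{ALSSY}, or for strongly repulsive fermions~\cite{Grover}, or they determine the energy at large coordination number~\cite{FPP}. None locates the boundary of a confined Mott phase.

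In this Letter we prove that the LDA is asymptotically exact for the gap. Both the upper and the lower bound are uniform in the size and shape of the cloud, and they hold up to the tips of the lobes and beyond. This gives the ODC phase diagram exactly in terms of the uniform one. We also obtain the density in any Mott region, including its first correction to the LDA.

In an experiment, a change of the lattice depth alters the repulsion and the on-site energy as well as the hopping. We therefore let all three vary:
\begin{equation}
H=-\sum_{x,y}t_{xy}a_x^\dagger a_y+\sum_x\Big[\frac{U_x}{2}\hat n_x(\hat n_x-1)-\mu_x\hat n_x\Big].
\label{H}
\end{equation}
The sites form a finite subset $\Lambda$ of the $d$-dimensional cubic lattice, or a torus. The hopping $t_{xy}=t_{yx}\ge0$ joins nearest neighbors, and occupations are unrestricted. The couplings $p=(t,U,\mu)$ lie in an arbitrary fixed compact box $P\subset[0,\infty)\times(0,\infty)\times\mathbb R$. Positive constants $C,c$ depend only on $P$ and $d$ unless stated otherwise, and $|x-y|$ is the $\ell^1$ distance.

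For $0<\epsilon\le\frac12$, an \emph{$\epsilon$-trap} is defined by an $\epsilon$-Lipschitz profile $p:\mathbb R^d\to P$. We set $t_{xy}=t(\frac{x+y}2)$, $U_x=U(x)$ and $\mu_x=\mu(x)$, and require $t$ to vanish at the midpoint of every bond leaving $\Lambda$.

The \emph{charge gap} $\Delta(H)$ is the largest $\delta\ge0$ such that the ground states of $H-\nu\hat N$ have one and the same particle number for all $|\nu|<\delta$. It is the distance to the nearest step of the curve $N(\mu)$. We call $H$ gapped if $\Delta(H)>0$, and write $\Delta_\ell(p)$ for the gap of the uniform torus of side $\ell$.

\begin{theorem}\label{gap}
The limit $\Delta_\infty(p)=\lim_{\ell\to\infty}\Delta_\ell(p)$ exists uniformly on $P$ and is H\"older continuous with exponent $\frac12$. Every $\epsilon$-trap satisfies
\begin{equation}
-C\epsilon^{1/4}\le\Delta(H)-\min_{x\in\Lambda}\Delta_\infty(p(x))\le C(\epsilon|\ln\epsilon|)^{1/4}.
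\label{main}
\end{equation}
\end{theorem}

We define the uniform lobe $\M_n$ as the connected component of $\{\Delta_\infty>0\}$ that contains the points with $t=0$ and $(n-1)U<\mu<nU$ ($\mu<0$ for $n=0$). The ground state particle number cannot change along a path of gapped Hamiltonians. On compact subsets of $\M_n$, all large tori therefore have density exactly $n$.

Our method is to compare the Green functions of two different BH models. We write their correlations as sums over perfect matchings and switch alternating paths. Path switching is a classical device~\cite{JS,McQuillan}, and Bravyi and Gosset used matchings for spin-$\frac12$ ferromagnets~\cite{BG}. The resulting bounds are analogs of the Lebowitz, Gaussian and Simon--Lieb inequalities for classical spins~\cite{Lebowitz,Newman,SimonLieb}.

Fix an inverse temperature $\beta$. An \emph{insertion} is an operator $a_x(\tau)$ or $a_x^\dagger(\tau)$ with $0\le\tau<\beta$. For a finite set $X$ of labeled insertions, let $W(X)$ be the trace of $e^{-\beta H}$ times their time-ordered product, with normal ordering at equal times. Then $W(X)\ge0$, and $W(X)=0$ unless $X$ has equally many creators and annihilators. Put $\langle X\rangle=W(X)/W(\emptyset)$. We write $X\ominus ij$ for the symmetric difference of $X$ and $\{i,j\}$. In the next two lemmas $(t_{xy})$ may be any nonnegative matrix, symmetric or not.

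\begin{lemma}\label{switch}
For disjoint $X,Y$ and any $i\in X$,
\begin{equation}
W(X)W(Y)\le\sum_{j\in X\cup Y,\,j\ne i}W(X\ominus ij)W(Y\ominus ij).
\label{ex}
\end{equation}
Moreover,
\begin{multline}
|\langle X\cup Y\rangle-\langle X\rangle\langle Y\rangle|\le\sum_{i\in X,\,j\in Y}\big[\langle ij\rangle\langle (X\cup Y)\ominus ij\rangle\\
+\langle X\ominus ij\rangle\langle Y\ominus ij\rangle\big].
\label{cl}
\end{multline}
\end{lemma}

\begin{proof}
Let $\eta=\beta/m$ and $\gamma_x=\sqrt{\eta U_x}$. Regarding $\mu,U,\gamma$ as diagonal matrices, define
\[
Q=e^{\eta(t+\mu+U/2)}e^{-\gamma},\qquad S=\Gamma(Q)\prod_x(1+\gamma_xa_x^\dagger a_x),
\]
where $\Gamma(Q)$ acts as $Q^{\otimes N}$ on $N$ particles. Since $(1+s)e^{-s}=1-s^2/2+O(s^3)$, we have $S=1-\eta H+O(\eta^{3/2})$ in each $N$-particle sector. The bound $\ln(1+s)-s\le-s^2/(2+2s)$ shows that, for small $\eta$, the norm of $S$ in that sector is at most $e^{\eta(C_\Lambda-N)}$, with $C_\Lambda$ independent of $\eta$ and $N$. By dominated convergence, $W(X)$ is the limit as $m\to\infty$ of the trace of $S^m$ with the insertions placed, in order, between the appropriate factors.

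The matrix $Q$ is entrywise nonnegative, and $\|Q\|<1$ for large $m$ because $\gamma_x\gg\eta$. Wick's theorem thus applies to the weight $\Gamma(Q)^m$. The contractions are entries of $Q^k(1-Q^m)^{-1}$ with $k\ge0$, so they are nonnegative.

Form a graph with one vertex for each insertion and two internal vertices for each factor $1+\gamma_xa_x^\dagger a_x$. Join each annihilator to each creator by an edge whose weight is their contraction, multiplied by $\gamma_x$ if the annihilator is internal. Represent the term $1$ of each factor by an extra edge of weight one between its two vertices. Up to the constant $\operatorname{Tr}\Gamma(Q)^m$, the trace is then the weighted sum over perfect matchings of $X$ and the internal vertices.

Superpose a matching for $X$ and a matching for $Y$. The result consists of cycles, doubled edges, and alternating paths that join the elements of $X\cup Y$ in pairs. Exchange the two matchings along the path from $i$ to its other end $j$. This operation is an involution, preserves the product of the weights, and yields matchings for $X\ominus ij$ and $Y\ominus ij$. Summing over $j$ gives Eq.~(\ref{ex}).

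For Eq.~(\ref{cl}), compare the pairs of matchings for $(X\cup Y,\emptyset)$ and for $(X,Y)$. Those with no path from $X$ to $Y$ correspond bijectively, by switching all paths that end in $Y$, and their contributions cancel. In each remaining pair some path joins an $i\in X$ to a $j\in Y$. Switching that path gives the two terms on the right. Finally let $m\to\infty$.
\end{proof}

We write $\rho_x=\langle\hat n_x\rangle$ and
\[
G_{xy}(\tau-\sigma)=\langle a_x(\tau)a_y^\dagger(\sigma)\rangle,\qquad\chi_{xy}=\int_0^\beta G_{xy}(\tau)\,d\tau,
\]
so that $G$ is $\beta$-periodic and $G_{xx}(0)=\rho_x$. Primes refer to a second Hamiltonian $H'$.

\begin{lemma}\label{compare}
Let $H$ and $H'$ have the same sites, and let $\bar\rho$ bound the densities of both. Define
\[
D_{uv}=|t_{uv}-t'_{uv}|+\delta_{uv}\big(|\mu_u-\mu'_u|+2\bar\rho\,|U_u-U'_u|\big).
\]
Then, entry by entry,
\begin{gather}
G(\tau)\le G'(\tau)+\int_0^\beta G'(\tau-s)\,D\,G(s)\,ds,\label{RG}\\
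\chi\le\chi'+\chi'D\chi.\label{Rchi}
\end{gather}
\end{lemma}

\begin{proof}
Let $H^0$ have couplings $\min(t,t')$, $\max(U,U')$ and $\min(\mu,\mu')$. Then $H=H^0-V$ and $H'=H^0-V'$, where $V$ and $V'$ are combinations of $a_u^\dagger a_v$ and $a_u^{\dagger2}a_u^2$ with nonnegative coefficients. Expand both factors of $W(a_x(\tau)a_y^\dagger(0))\,W'(\emptyset)$ in Dyson series about $H^0$. The series converge in each sector and have nonnegative terms, so they may be rearranged freely.

Apply Eq.~(\ref{ex}) for $H^0$ to each term, with $i=a_x(\tau)$. By charge conservation, $j$ is $a_y^\dagger(0)$, a creator in a vertex $V(s)$, or an annihilator in a vertex $V'(s)$. Resumming the other vertices in these three cases gives
\begin{multline*}
G_{xy}(\tau)\le G'_{xy}(\tau)\\
+\sum_u\int ds\,G'_{xu}(\tau-s)\Big\langle\frac{\partial V}{\partial a_u^\dagger}(s)\,a_y^\dagger(0)\Big\rangle\\
+\sum_v\int ds\,\Big\langle a_x(\tau)\frac{\partial V'}{\partial a_v}(s)\Big\rangle'G_{vy}(s).
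\end{multline*}
The cubic part of $\partial V/\partial a_u^\dagger$ is $(U_u^0-U_u)a_u^\dagger a_u^2$. Equation~(\ref{ex}) with $Y=\emptyset$ and $i=a_y^\dagger(0)$ gives $\langle(a_u^\dagger a_u^2)(s)\,a_y^\dagger(0)\rangle\le2\rho_uG_{uy}(s)$. The cubic part of $\partial V'/\partial a_v$ is treated in the same way. The coefficients from $V$ and $V'$ add up to at most $D$, which proves Eq.~(\ref{RG}). Integration over $\tau$ gives Eq.~(\ref{Rchi}).
\end{proof}

We now return to the model (\ref{H}) and relate $\chi$ to the gap. The limit $\beta\to\infty$ is always taken at fixed $\Lambda$, and it defines our ground state expectations. Part (b) below uses a double commutator, as in Ref.~\cite{TW}, and the twist of Combes and Thomas~\cite{CT}.

\begin{lemma}\label{chi}
(a) There is a constant $\bar\rho$ such that $\rho_x\le\bar\rho$ and $G_{xy}(\tau)\le\bar\rho+1$ for all sufficiently large $\beta$.

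(b) If $\Delta=\Delta(H)>0$, then $\Delta\le C$ and $\chi$ converges as $\beta\to\infty$. With $M=C/\Delta^2\ge2$ and $\kappa=c/M$, the limit obeys
\begin{equation}
\|e^f\chi e^{-f}\|\le2M
\label{CTb}
\end{equation}
for every real $\kappa$-Lipschitz function $f$ on the sites. This holds in the $\ell^2$ operator norm and, on a uniform torus, also in the maximum row sum norm.

(c) If $\chi$ stays bounded as $\beta\to\infty$, then $H$ is gapped.
\end{lemma}

\begin{proof}
(a) Let $E$ be the ground state energy. At $\beta=\infty$,
\begin{multline*}
0\le\langle a_x^\dagger(H-E)a_x\rangle\\
=\sum_yt_{xy}\langle a_x^\dagger a_y\rangle+\mu_x\rho_x-U_x\langle\hat n_x(\hat n_x-1)\rangle.
\end{multline*}
At a site of maximal density, the Schwarz inequality gives $\rho_x^2-\rho_x\le C\rho_x$. For $0<\tau<\beta$, the spectral representation shows that the matrix $G(\tau)$ is positive semidefinite. It also shows that $G_{xx}(\tau)$ is convex, with end values $\rho_x+1$ and $\rho_x$. This bounds $G$.

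(b) For a real unit vector $\phi$ let $b=\sum_x\phi_xa_x$. With operator products in the order written, the limit of $\chi$ is given by
\[
\phi\cdot\chi\phi=\langle b(H-E)^{-1}b^\dagger\rangle+\langle b^\dagger(H-E)^{-1}b\rangle.
\]
Since $[a_x,[H,a_y^\dagger]]=-t_{xy}+\delta_{xy}(2U_x\hat n_x-\mu_x)$, part (a) gives
\[
\langle b(H-E)b^\dagger\rangle+\langle b^\dagger(H-E)b\rangle=\langle[b,[H,b^\dagger]]\rangle\le C.
\]
In the sectors with one particle more or less we have $H-E\ge\Delta$, and hence $(H-E)^{-1}\le(H-E)/\Delta^2$. Therefore $\|\chi\|\le M$, and $\langle bb^\dagger\rangle\ge1$ gives $\Delta\le C$. On a uniform torus the two norms of the nonnegative matrix $\chi$ coincide.

Conjugating $H$ by $e^{\sum_xf_x\hat n_x}$ yields a Hamiltonian $H_f$ with hopping $e^{f_x-f_y}t_{xy}$ and Green function $e^fGe^{-f}$. For the pair $(H_f,H)$ we have $\|D\|\le C\kappa\le1/(2M)$ if $c$ is small. Equation~(\ref{Rchi}) then gives $\|\chi_f\|\le M+\frac12\|\chi_f\|$, which is Eq.~(\ref{CTb}).

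(c) By Eq.~(\ref{ex}), $\langle\hat n_x(\tau)\hat n_y(0)\rangle-\rho_x\rho_y\le G_{xy}(\tau)G_{yx}(-\tau)$. Summing over $x,y$ and integrating over $\tau$ gives
\[
\beta\operatorname{Var}\hat N\le(\bar\rho+1)\sum_{x,y}\chi_{xy}.
\]
So the variance tends to zero, and all ground states have the same particle number. The lowest energy at fixed $N$ grows quadratically with $N$, and thus $\Delta>0$.
\end{proof}

To compare systems on different sets $\Lambda$ and $\Lambda'$, we add the missing sites to each as isolated sites, with on-site couplings copied from the other. No Green function connects an added site to an original one. For gapped $H'$ and $x\in\Lambda\cap\Lambda'$, define at $\beta=\infty$
\[
\theta_x=\sum_{u\in\Lambda',\,v\in\Lambda}\chi'_{xu}D_{uv}.
\]

\begin{lemma}\label{local}
(a) The ground state densities satisfy $|\rho_x-\rho'_x|\le(\bar\rho+1)\theta_x$, whether or not $H$ is gapped.

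(b) Suppose that for each $x\in\Lambda$ some gapped $H'$, which may depend on $x$, has $\theta_x<1$. Then $H$ is gapped. If $H$ is a uniform torus, one such $x$ suffices.
\end{lemma}

\begin{proof}
For (a), use the $xx$ entry of Eq.~(\ref{RG}) at $\tau=0$, once as written and once with $H$ and $H'$ exchanged. In the integrals, bound $G$ by $\bar\rho+1$.

For (b), Eq.~(\ref{Rchi}) gives $\max_{x,y}\chi_{xy}\le C'+\theta\max_{x,y}\chi_{xy}$ at large $\beta$, with $C'$ and $\theta<1$ independent of $\beta$. Lemma~\ref{chi}(c) applies. On a uniform torus all row sums of $\chi$ are equal, so it is enough to sum one row of Eq.~(\ref{Rchi}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Suppose that for each $x\in\Lambda$ there is a uniform torus $H'_x$ for which
\begin{equation}
\sum_{v\in\Lambda}D_{uv}\le C\epsilon(1+|u-x|)\quad\text{for all }u\in\Lambda'.
\label{slow}
\end{equation}
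Equation~(\ref{CTb}) with $f_u=-\kappa|u-x|$ gives $\sum_u\chi'_{xu}e^{\kappa|u-x|}\le2M$, so that
\begin{equation}
\theta_x\le C\epsilon/\Delta(H'_x)^4.
\label{theta}
\end{equation}
Now subtract $\nu\hat N$ from all the Hamiltonians. This leaves $D$ unchanged and lowers each gap by at most $|\nu|$. Since the gaps are bounded, it requires only a fixed enlargement of $P$. By Lemma~\ref{local}(b), $H-\nu\hat N$ is gapped whenever $|\nu|<\min_x\Delta(H'_x)-C\epsilon^{1/4}$. Its particle number is constant on this interval, so
\begin{equation}
\Delta(H)\ge\min_x\Delta(H'_x)-C\epsilon^{1/4}.
\label{lower}
\end{equation}
Similarly, if $H$ is any system on the torus of side $\ell$ with couplings within $\lambda$ of $p$, comparison with the uniform system gives $\theta_x\le C\lambda M$. The same shift then yields
\begin{equation}
\Delta(H)\ge\Delta_\ell(p)-C\lambda^{1/2}.
\label{holder}
\end{equation}

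Take two uniform tori with equal couplings and sides $\ell<\ell'$, and identify the sites of the smaller with a cube centered at $x$ in the larger. They differ only at distance at least $\ell/2-2$ from $x$. Thus Eq.~(\ref{slow}) holds with $\epsilon=1/\ell$, whichever torus is primed, and $|\Delta_\ell-\Delta_{\ell'}|\le C\ell^{-1/4}$. This proves uniform convergence. Equation~(\ref{holder}) gives the continuity.

For an $\epsilon$-trap, let $H'_x$ be a torus much larger than $\Lambda$, with couplings $p(x)$. Every bond touching $\Lambda$ carries the value of the profile at its midpoint. This includes the absent bonds that leave $\Lambda$, and it is here that ODC differs from a hard wall. Hence Eq.~(\ref{slow}) holds, and Eq.~(\ref{lower}) with $\ell\to\infty$ is the lower bound in Eq.~(\ref{main}).

For the upper bound we reverse the roles. Let $H'$ be the trap, which we may assume gapped. Fix $x_0\in\Lambda'$ and let $H$ be a large torus with couplings $p(x_0)$. On $\Lambda'$ put $h_u=1+|u-x_0|$ and $\psi_u=e^{-\kappa|u-x_0|}$. Then $\sum_vD_{uv}\le C\epsilon h_u$. By Eq.~(\ref{CTb}),
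\[
\sum_x\psi_x^2(\chi'h)_x\le2M\|\psi\|_2\,\|\psi h\|_2.
\]
Sites with $h_u>CM\ln M$ contribute at most $1\le\|\psi\|_2^2$ to $\|\psi h\|_2^2$, so $\|\psi h\|_2\le CM\ln M\,\|\psi\|_2$. Some site $x$ therefore has $\theta_x\le C\epsilon M^2\ln M$. This is less than one when $\Delta(H')\ge C(\epsilon|\ln\epsilon|)^{1/4}$. Lemma~\ref{local}(b) and the shift by $\nu$ give
\[
\Delta_\ell(p(x_0))\ge\Delta(H')-C(\epsilon|\ln\epsilon|)^{1/4}.
\]
Let $\ell\to\infty$ and minimize over $x_0$.
\end{proof}

We turn to the density profile. The next result is local. It holds in any Mott region, even if other parts of the cloud are superfluid.

\begin{theorem}\label{density}
(a) In an $\epsilon$-trap, every site with $p(x)\in\M_n$ has $|\rho_x-n|\le C\epsilon/\Delta_\infty(p(x))^4$.

(b) There are smooth functions $A_t,A_U,A_\mu$ on $\M_n$ with the following property. Consider traps with $p(r)=q(r/L)$ for a fixed Lipschitz profile $q$. Let $\mathcal O$ be an open set on which $q$ is $C^3$ with values in $\M_n$, and suppose the traps contain all sites of $L\mathcal O$. Then, uniformly for $x/L$ in compact subsets of $\mathcal O$,
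\begin{equation}
\rho_x=n+\frac1{L^2}\,\nabla\cdot\Big[\sum_\alpha A_\alpha(q)\nabla q_\alpha\Big]\Big(\frac xL\Big)+O(L^{-3}),
\label{law}
\end{equation}
where $\alpha$ runs over $t,U,\mu$.

(c) As $t\to0$,
\begin{equation}
A_t=-\frac{136}{9}\,d\,n(n+1)(2n+1)\frac{t^3}{U^4}+O(t^5).
\label{At}
\end{equation}
\end{theorem}

\begin{proof}
(a) Combine Lemma~\ref{local}(a) with Eq.~(\ref{theta}) and let $\ell\to\infty$.

(b) We first bound the response of any system with $\Delta\ge\delta>0$, allowing constants to depend on $\delta$. Label its couplings $g_b$. Each label $b$ has a type $\alpha$ and a position $z_b$, which is a site or the midpoint of a bond. We claim that
\begin{equation}
\Big|\frac{\partial^k\rho_x}{\partial g_{b_1}\cdots\partial g_{b_k}}\Big|\le C_k\,e^{-c_k\max_i|z_{b_i}-x|}.
\label{resp}
\end{equation}

At $\beta=\infty$ the gap gives $G_{xy}(\tau)\le Ce^{-\delta|\tau|}$. Equation~(\ref{CTb}) gives $\chi_{xy}\le2Me^{-\kappa|x-y|}$. Apply Eq.~(\ref{RG}) to the pair $(H_f,H)$ with $f_u=\kappa|u-y|/2$, bounding the untwisted Green function by $\bar\rho+1$. The result is $G_{xy}(\tau)\le Ce^{-\kappa|x-y|/2}$. Taking the geometric mean, $G$ decays exponentially in space-time.

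Iterating Eq.~(\ref{ex}) with $Y=\emptyset$ bounds every correlation with a fixed number of insertions. The same inequality gives $\langle X\ominus ij\rangle\le C\max_{i'\in X}\langle i'j\rangle$ in Eq.~(\ref{cl}). Thus $\langle X\cup Y\rangle-\langle X\rangle\langle Y\rangle$ is exponentially small in the space-time distance between $X$ and $Y$.

The gap fixes the particle number of each connected component, so the ground state is unique by the Perron--Frobenius theorem. The derivative in Eq.~(\ref{resp}) is then the integral over $\tau_1,\dots,\tau_k$ of the joint cumulant of $\hat n_x(0)$ and the operators $-(\partial H/\partial g_{b_i})(\tau_i)$. Any $k+1$ points of diameter $R$ split into two groups at distance at least $R/k$. The cumulant would vanish if all moments factorized between the groups, so it is $O(e^{-cR/k})$. Integration proves Eq.~(\ref{resp}).

Now take $x$ as the origin and put $p_0=p(0)$. On a torus of even side $\ell\gg L$, let $H'$ have the profile
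\[
p_0+\zeta\big(r/(\lambda L)\big)\,[p(r)-p_0],
\]
where $0\le\zeta\le1$ is a smooth cutoff equal to one on the unit ball. For small fixed $\lambda$, Eq.~(\ref{holder}) bounds the gap from below along the linear interpolation between the uniform system and $H'$. Since $H'$ agrees with the trap within distance $\lambda L$, Lemma~\ref{local}(a) gives $\rho_0-\rho'_0=O(e^{-cL})$.

The couplings of $H'$ differ from $p_0$ by $\delta g_b=O(|z_b|/L)$. Taylor's theorem and Eq.~(\ref{resp}) give
\[
\rho'_0=n+\sum_bK_b\,\delta g_b+\frac12\sum_{b,b'}K_{bb'}\,\delta g_b\,\delta g_{b'}+O(L^{-3}),
\]
where $K_b$ and $K_{bb'}$ are the derivatives of $\rho_0$ on the uniform torus. Expand $\delta g_b$ to second order in $z_b/L$ and use cubic symmetry. Up to terms exponentially small in $\ell$, which we omit from here on, the $L^{-1}$ term vanishes and the coefficient of $L^{-2}$ is
\begin{equation}
\sum_\alpha A_\alpha\nabla^2q_\alpha+\sum_{\alpha,\alpha'}B_{\alpha\alpha'}\nabla q_\alpha\cdot\nabla q_{\alpha'}.
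\label{AB}
\end{equation}
Here, with $b$ of type $\alpha$ and $b'$ of type $\alpha'$,
\[
A_\alpha=\frac1{2d}\sum_bK_b\,z_b^2,\qquad B_{\alpha\alpha'}=\frac1{2d}\sum_{b,b'}K_{bb'}\,z_b\cdot z_{b'}.
\]

The total particle number is locally constant, so $\sum_y\partial^2\rho_y/\partial g_b\partial g_{b'}=0$. By translation invariance this implies $\sum_{b,b'}K_{bb'}(z_b-z_{b'})^2=0$. Expanding the square,
\[
2B_{\alpha\alpha'}=\frac1{2d}\sum_{b,b'}K_{bb'}(z_b^2+z_{b'}^2)=\frac{\partial A_\alpha}{\partial p_{\alpha'}}+\frac{\partial A_{\alpha'}}{\partial p_\alpha}.
\]
Hence Eq.~(\ref{AB}) is the divergence in Eq.~(\ref{law}). By Eq.~(\ref{resp}), all derivatives of $A_\alpha$ are bounded on compact subsets of $\M_n$, uniformly in large $\ell$. A subsequence therefore converges with all derivatives. The errors above are uniform in $\ell$, so we may pass to this limit.

(c) Take $U=1$ and uniform $\mu$, and expand $\rho_x$ in the individual hoppings. The coefficient of a monomial can be computed with all other bonds removed. It vanishes unless the bonds form a connected cluster containing $x$ and the hops can restore every occupation. On a bipartite lattice this excludes odd orders. Through fourth order there remain a single bond, a plaquette, and two adjacent bonds. The first two contribute nothing, by symmetry and number conservation.

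For two adjacent bonds, add a potential $v$ on the middle site. In fourth-order perturbation theory the coefficient of $t_1^2t_2^2$ in the energy is
\begin{multline*}
-n(n+1)\bigg[\frac{4n(n+2)}{(1+v)^2(3+2v)}+\frac{4(n^2-1)}{(1-v)^2(3-2v)}\\
+2\Big(\frac{n+1}{1+v}+\frac n{1-v}\Big)^2\bigg],
\end{multline*}
plus a normalization term that is even in $v$. In the three terms, the first two hops are both into the middle site, both out of it, or one of each. The derivative at $v=0$ is $\omega=\frac{68}9n(n+1)(2n+1)$. So the middle site gains $\omega t_1^2t_2^2$ particles, and each end site loses half of that. With $s_x=\sum_yt_{xy}^2$, the sum over clusters is
\[
\rho_x=n+\frac\omega2\sum_yt_{xy}^2(s_x-s_y)+O(t^6).
\]
Linearizing about uniform hopping gives $A_t=-2d\omega t^3+O(t^5)$. The remainder is uniform in $\ell$ by Eq.~(\ref{resp}).
\end{proof}

Equation~(\ref{law}) says that a graded Mott insulator carries a bound charge, as inhomogeneous band insulators do in semiclassical theory~\cite{Xiao}. The flat profile reported in Ref.~\cite{ODC} is therefore very accurate but not exact. The chain studied there has hopping profile $4t\,r(1-r)$ with $r=x/L$. At $n=1$ and small $t/U$, its central density is
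\[
\rho=1+\frac1{L^2}\Big[\frac{2176}{3}\frac{t^4}{U^4}+O\Big(\frac{t^6}{U^6}\Big)\Big]+O(L^{-3}).
\]
For $L=70$ and $U=8t$ the leading correction is only about $4\times10^{-5}$.

We can now read off the phase diagram. Let $\varphi:\mathbb R^d\to[0,1]$ be Lipschitz, with compact support and maximum one. Take $U$ and $\mu$ constant and the hopping profile $t\varphi(r/L)$. Let $\Lambda_L$ consist of the endpoints of the bonds on which $\varphi(r/L)>0$. The model of Ref.~\cite{ODC} is of this form.

\begin{corollary}\label{diagram}
The gap of this system is
\begin{equation}
\min_{0\le s\le t}\Delta_\infty(s,U,\mu)+O\big((\ln L/L)^{1/4}\big).
\label{odc}
\end{equation}
It stays open as $L\to\infty$ if and only if the segment $\{(s,U,\mu):0\le s\le t\}$ lies in a lobe $\M_n$. In that case, for large $L$, the ground state has exactly $n|\Lambda_L|$ particles and $\max_x|\rho_x-n|=O(1/L)$.
\end{corollary}

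\begin{proof}
The system is an $\epsilon$-trap with $\epsilon=O(1/L)$, and the values $\varphi(x/L)$ come within $O(1/L)$ of every point of $[0,1]$. Theorem~\ref{gap} gives Eq.~(\ref{odc}). If the minimum is positive, the gap stays open while $t$ is lowered to zero, where the particle number is $n|\Lambda_L|$. The density bound is Theorem~\ref{density}(a).
\end{proof}

The limiting lobes do not depend on $\varphi$. At hopping $t$, the $n$th ODC plateau is the intersection of the $n$th uniform plateaus over all $s\le t$. As long as the uniform plateaus are nested, the ODC and uniform lobes are thus identical, and so are their gaps.

In one dimension, density-matrix renormalization finds a reentrant first lobe, which some lines of constant $\mu$ leave and enter again~\cite{KWM}. Granting this numerical input, pure ODC loses the reentrant part of the lobe. A Mott center then does not guarantee a Mott cloud, contrary to the LDA picture of Ref.~\cite{ODC}.

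Theorem~\ref{density}(a) also bears on the purely superfluid lobes seen in that work. If $\mu/U$ is positive and not an integer, then at any $t$ a rim containing a finite fraction of the sites has integer density up to $O(1/L)$. For $\mu>0$, those lobes can therefore survive the limit $L\to\infty$ only on the lines of integer $\mu/U$.

Finally, slow tunneling impedes equilibration, which led Rousseau \emph{et al.} to suggest varying the lattice only near its edge. This works throughout every lobe, including any reentrant part, provided the other couplings may vary in the edge layer too.

\begin{corollary}\label{layer}
Let $p_0\in\M_n$, and let $\pi:[0,1]\to\M_n$ be a Lipschitz path from a point with $t=0$ to $p_0$. For a bounded open set $\Omega$, put
\[
p(r)=\pi\big(\min\{1,\operatorname{dist}(r,\Omega^c)/w\}\big),
\]
and let $\Lambda$ consist of the endpoints of the bonds with midpoint in $\Omega$. There are constants $w_0,c,C$, independent of $\Omega$, such that for $w\ge w_0$ we have $\Delta\ge c$, $N=n|\Lambda|$ and $|\rho_x-n|\le C/w$. At depth $R$ inside the uniform region, $|\rho_x-n|\le Ce^{-cR}$.
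\end{corollary}

\begin{proof}
Such a path exists because $\M_n$ is open and connected, and $\Delta_\infty$ has a positive minimum on it. Apply Theorem~\ref{gap} with $\epsilon=C/w$ to the paths $s\mapsto\pi(\lambda s)$, $0\le\lambda\le1$. The gap stays open, so $N$ keeps its value at $\lambda=0$. The density bounds follow from Theorem~\ref{density}(a), and from Lemma~\ref{local}(a) with $H'$ the uniform torus at $p_0$.
\end{proof}

No other edge can exceed the uniform gap by more than a finite-size correction. The proof of the upper bound in Eq.~(\ref{main}) used only $\sum_vD_{uv}\le C\epsilon h_u$. This holds with $\epsilon=1/R$ for any system with couplings in $P$ that equal $p_0$ on a ball of radius $R$, including one with hard walls. Its gap is thus at most $\Delta_\infty(p_0)+C(\ln R/R)^{1/4}$. A thick ODC layer approaches $\Delta_\infty(p_0)$ whenever $\Delta_\infty$ is smallest at the end $p_0$ of the path.

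In summary, the gap of a smoothly confined BH model is the minimum of its local uniform gaps, at all couplings and in every dimension. This fixes the ODC Mott lobes, and it shows that any point of a uniform lobe can be realized as a pure confined phase with a uniform bulk. The density in Mott regions obeys Eq.~(\ref{law}). We do not claim that the exponent $\frac14$ is optimal, and we have not addressed condensate populations in the superfluid regions. Our proofs use nonnegative hopping and Bose statistics, so fermions and gauge fields require a different argument.

\begin{thebibliography}{99}
\bibitem{Jaksch} D. Jaksch, C. Bruder, J. I. Cirac, C. W. Gardiner, and P. Zoller, Phys. Rev. Lett. \textbf{81}, 3108 (1998).
\bibitem{Greiner} M. Greiner, O. Mandel, T. Esslinger, T. W. H\"ansch, and I. Bloch, Nature \textbf{415}, 39 (2002).
\bibitem{Fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B \textbf{40}, 546 (1989).
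\bibitem{Batrouni} G. G. Batrouni \emph{et al.}, Phys. Rev. Lett. \textbf{89}, 117203 (2002).
\bibitem{ODC} V. G. Rousseau, G. G. Batrouni, D. E. Sheehy, J. Moreno, and M. Jarrell, Phys. Rev. Lett. \textbf{104}, 167201 (2010); arXiv:0909.3543.
\bibitem{Carrasquilla} J. Carrasquilla and F. Becca, arXiv:1005.4519.
\bibitem{Cooling} V. G. Rousseau \emph{et al.}, arXiv:1008.5388.
\bibitem{FFU} R. Fern\'andez, J. Fr\"ohlich, and D. Ueltschi, Commun. Math. Phys. \textbf{266}, 777 (2006).
\bibitem{Yarotsky} D. A. Yarotsky, Commun. Math. Phys. \textbf{261}, 799 (2006).
\bibitem{DFP} S. Del Vecchio, J. Fr\"ohlich, and A. Pizzo, J. Funct. Anal. \textbf{284}, 109734 (2023).
\bibitem{ALSSY} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A \textbf{70}, 023612 (2004).
\bibitem{Grover} T. Grover, arXiv:2612.19847.
\bibitem{FPP} S. Farhat, D. P\'erice, and S. Petrat, arXiv:2603.29562.
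\bibitem{JS} M. Jerrum and A. Sinclair, SIAM J. Comput. \textbf{18}, 1149 (1989).
\bibitem{McQuillan} C. McQuillan, arXiv:1301.2880.
\bibitem{BG} S. Bravyi and D. Gosset, Phys. Rev. Lett. \textbf{119}, 100503 (2017).
\bibitem{Lebowitz} J. L. Lebowitz, Commun. Math. Phys. \textbf{35}, 87 (1974).
\bibitem{Newman} C. M. Newman, Z. Wahrsch. Verw. Gebiete \textbf{33}, 75 (1975).
\bibitem{SimonLieb} B. Simon, Commun. Math. Phys. \textbf{77}, 111 (1980); E. H. Lieb, \emph{ibid.} \textbf{77}, 127 (1980).
\bibitem{TW} H. Tasaki and H. Watanabe, Phys. Rev. B \textbf{104}, L180501 (2021).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{Xiao} D. Xiao, J. Shi, D. P. Clougherty, and Q. Niu, arXiv:0711.1855; Y. Zhao, Y. Gao, and D. Xiao, arXiv:2009.09306.
\bibitem{KWM} T. D. K\"uhner, S. R. White, and H. Monien, Phys. Rev. B \textbf{61}, 12474 (2000).
\end{thebibliography}

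\end{document}
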